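\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.65cm]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\ver}{\mathsf{ver}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Best}{\mathsf{Best}}
\newcommand{\eps}{\varepsilon}
\newtheorem{pbm}{Problem}

\title{On Equilibria in Stochastic Games with Non-negative Total Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider multiplayer stochastic games on finite graphs in which each
player minimizes an expected sum of non-negative costs, such as the
expected time to reach his goal. There is no discounting and no
termination assumption, so expected costs may be unbounded or infinite.
We show that every turn-based game has a subgame perfect equilibrium in
pure finite-memory strategies. We also show that every concurrent game
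with two players has an $\eps$-Nash equilibrium for all $\eps>0$, and
that this fails with three players.
\end{abstract}

\section{Introduction}

\paragraph{General framework.}
Games on graphs describe systems whose components pursue objectives of
their own, and equilibria describe the behaviors that no component wishes
to leave. A basic quantitative objective is to reach a goal at the least
cost. Brihaye, Bruy\`ere and De~Pril~\cite{BBD} showed that finite-memory
Nash equilibria always exist for this objective, provided that moves are
deterministic and that the players take turns.

\paragraph{Quantitative objectives meet chance.}
Real components fail at random and act simultaneously. The natural model
is then a stochastic game in which each player minimizes his expected
total cost. With one player, this is negative dynamic
programming~\cite{Str}, which contains the stochastic shortest path
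problem with positive costs. With several players, the usual fixed point
and limit arguments break down, because expected costs are neither bounded
nor continuous in the strategies. Missing the goal with any positive
probability is infinitely expensive. A common remedy is to assume that the
game terminates whatever the players do. This excludes every game in which
a player can wait forever or block another one, and hence most of the
games of~\cite{BBD}. We ask what holds without such an assumption.

\paragraph{Related work.}
Deterministic turn-based quantitative reachability games have subgame
perfect equilibria~\cite{BBDG}, even with finite memory~\cite{BBMR}. The
associated constrained existence problem is PSPACE-complete~\cite{BBGRV}.

Subgame perfect equilibria also exist for continuous payoffs~\cite{FL},
including in the presence of chance~\cite{LP}. The opposite of a total
cost is only upper semicontinuous. For \emph{bounded} upper semicontinuous
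payoffs and deterministic moves, there are subgame perfect
$\eps$-equilibria~\cite{PS,FHMP}, but there need not be exact
ones~\cite{LP}.

Among stochastic games, those with safety objectives have Nash
equilibria~\cite{SS}, though not always stationary ones~\cite{HR}.
Two-player games have $\eps$-Nash equilibria for long-run average
payoffs~\cite{Vie}, and for bounded shift-invariant Borel
payoffs~\cite{FS}. Total costs have been studied in the zero-sum
case~\cite{PB}, and in the non zero-sum case under absorption
assumptions~\cite{KNPS,DP}. The lack of general existence results for the
total payoff criterion is pointed out in~\cite{DP}. In turn-based games,
threats taken from zero-sum games are a standard way to obtain Nash
equilibria~\cite{TR}, but such threats are not credible in general.

\paragraph{Our contribution.}
We prove three results on finite stochastic games with non-negative costs.
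\begin{enumerate}
\item Every turn-based game, with any number of players, has an exact
  subgame perfect equilibrium in pure finite-memory strategies
  (Theorem~\ref{thm:spe}).
\item Every concurrent two-player game has an $\eps$-Nash equilibrium for
  all $\eps>0$ (Theorem~\ref{thm:two}). One cannot take $\eps=0$.
\item With three concurrent players, $\eps$-Nash equilibria may fail to
  exist, already in deterministic reachability games with unit costs
  (Theorem~\ref{thm:three}).
\end{enumerate}
To our knowledge, the two existence theorems are new even when every
player minimizes the expected time to reach his goal. The first one, with
its extension in Section~\ref{sec:ext}, contains the three theorems
of~\cite{BBD} which assert that a Nash equilibrium always exists
(reachability, reachability/safety, tuples of costs).

Several ideas are borrowed. Punishing the last deviator with a
continuation that is itself an equilibrium is due to Abreu~\cite{Abr}.
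Solving one well-chosen initial vertex first is in the spirit of the easy
initial states of~\cite{TV}. The induction in Lemma~\ref{lem:protected}
follows~\cite{SS}. Examples~\ref{ex:memory} and~\ref{ex:delay} are
variations on a game of Solan and Vieille~\cite{SV}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} introduces the model and the problems.
Section~\ref{sec:spe} treats turn-based games and Section~\ref{sec:conc}
concurrent games. Section~\ref{sec:ext} adds players who want to delay a
bad event.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

We compute in $[0,+\infty]$, with $0\cdot(+\infty)=0$.

\begin{definition}
A \emph{stochastic game with non-negative costs}, or simply a \emph{game}
$\G$, consists of
\begin{itemize}
\item[\textbullet] a finite set $\Pi$ of players, a finite set $V$ of
  vertices, and a set $T\subseteq V$ of terminal vertices;
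\item[\textbullet] a finite non-empty set $A_i(v)$ of actions, for
  $v\notin T$ and $i\in\Pi$;
\item[\textbullet] a distribution $\delta(v,a)$ on $V$ and costs
  $c_i(v,a)\in[0,+\infty)$, for $v\notin T$ and $a\in\prod_iA_i(v)$;
\item[\textbullet] terminal costs $g_i(t)\in[0,+\infty]$, for $t\in T$ and
  $i\in\Pi$.
\end{itemize}
The game is \emph{turn-based} if $V\setminus T$ is partitioned into sets
$(V_i)_{i\in\Pi}$ such that only player~$i$, the \emph{owner}, may have
several actions at a vertex of $V_i$. General games are also called
\emph{concurrent}.
\end{definition}

At $v\notin T$, the players choose actions simultaneously. The resulting
profile $a$ is announced, player~$i$ pays $c_i(v,a)$, and the next vertex
is drawn from $\delta(v,a)$. The vertices in the support of $\delta(v,a)$
are the \emph{successors} of $a$. At $t\in T$, player~$i$ pays $g_i(t)$
and the play ends.

Terminal vertices are only a convenience. One can replace $t$ by a step
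that charges the finite costs $g_i(t)$, followed by a loop that charges
$1$ to the players with $g_i(t)=+\infty$ and $0$ to the others.

A \emph{strategy} maps each history of vertices and action profiles to a
distribution on the available actions. It is \emph{pure} if it never
randomizes, and \emph{fully mixed} if it always gives positive probability
to every available action. A pure strategy is \emph{finite-memory} if a
finite automaton reading the history computes it, and \emph{memoryless} if
it depends on the current vertex only. Given an initial vertex and a
strategy profile $\sigma$, we write $\Cost_i(\sigma)$ for the expected
total cost of player~$i$.

We freely use Kuhn's equivalence between mixed and behavior
strategies~\cite{Kuhn}. Drawing one of several strategies privately at the
start of the game defines a strategy, their \emph{mixture}. It is fully
mixed if a component of positive weight is. Conversely, every strategy is
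a mixture of pure ones.

\begin{definition}
Let $\eps\ge0$. A profile $\sigma$ is an \emph{$\eps$-Nash equilibrium}
from a vertex $v$ if, starting from $v$,
\[
\Cost_i(\sigma)\le\Cost_i(\tau,\sigma_{-i})+\eps
\]
for every player~$i$ and every strategy $\tau$ of this player. For
$\eps=0$ it is a \emph{Nash equilibrium}. It is a \emph{subgame perfect
equilibrium} if its continuation after every history is a Nash equilibrium
from the last vertex of that history.
\end{definition}

In a \emph{quantitative reachability game}, player~$i$ has a goal set
$F_i$ and pays a positive cost at each step until $F_i$ is first visited.
With \emph{unit costs}, he pays the time needed to reach $F_i$. Storing in
the vertex the set of goals already visited gives a game in our sense. The
same construction handles a player who minimizes the probability of
visiting a bad set: he pays $1$ at its first visit.

\begin{example}\label{ex:memory}
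Let $K\ge2$ be even. Player~1 owns the initial vertex $u$ and player~2
owns $v$. The owner may \emph{pass} to the other vertex, with costs
$(0,1)$, or \emph{exit} and end the game. Exiting costs $(1,0)$ at $u$ and
$(2,K)$ at $v$. A subgame perfect equilibrium is to exit exactly when the
number of passes so far is $K$ or $K+1$ modulo $K+2$.

Such counting is unavoidable in a pure subgame perfect equilibrium. If
player~2 never exited, player~1 would pass forever and player~2 would pay
$+\infty$. So player~2 exits after some history. Consider the continuation
from $u$ if he passes instead. It is finite, since player~2 can exit. It
does not end with an exit of player~2, since player~1 can pay~$1$. It
contains at least $K-1$ passes, since otherwise passing would be
profitable. Thus the memory needed grows with $K$, on a fixed graph.
\end{example}

We address the following two problems.

\begin{pbm}\label{pb:1}
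Does every turn-based game have a subgame perfect equilibrium? Can it be
chosen pure and finite-memory?
\end{pbm}

\begin{pbm}\label{pb:2}
For which numbers of players does every concurrent game have an
$\eps$-Nash equilibrium for all $\eps>0$?
\end{pbm}

\subsection{Bounded Costs vs Unbounded Costs}

One may hope to cap the costs and let the cap grow. This fails even in a
game with a single round.

\begin{example}\label{ex:cap}
Player~1 chooses a row and player~2 a column, with the following costs.
\[
\begin{array}{c|cc}
 & \text{left} & \text{right}\\ \hline
\text{top} & (1,2) & (+\infty,1)\\
\text{bottom} & (2,1) & (2,2)
\end{array}
\]
There is no Nash equilibrium. If right has positive probability, then
player~1 must play bottom, to which right is not a best reply. Otherwise
player~1 must play top, to which left is not a best reply.

Replace $+\infty$ by $K>2$. In the unique equilibrium, top has probability
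$1/2$ and right has probability $1/(K-1)$. In the original game this
profile costs $+\infty$ to player~1, who could pay~$2$. Its limit as
$K\to\infty$ costs him $3/2$, whereas he could pay~$1$. An $\eps$-Nash
equilibrium lies elsewhere: player~1 plays bottom, and player~2 plays
right with probability $\eps$.
\end{example}

A one-round game with costs in $\{1,\dots,K\}\cup\{+\infty\}$ is a
deterministic quantitative reachability game with unit costs. Indeed, let
each action profile lead to its own path $u_1\dots u_K$ with a loop on
$u_K$, and put $u_l$ in $F_i$ if the profile costs $l$ to player~$i$.

\subsection{Two-player Zero-sum Games}

We need two standard facts. We prove them because infinite values matter
here.

\begin{proposition}\label{prop:zs}
Consider a turn-based game between Min, who minimizes an expected total
cost, and Max, who maximizes it. This game has a value
$w\colon V\to[0,+\infty]$, and both players have pure memoryless
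strategies that are optimal from every vertex. At a vertex $v$ of Min
(resp.\ Max), $w(v)$ is the minimum (resp.\ maximum) over the actions $a$
of $c(v,a)+\sum_u\delta(v,a)(u)\,w(u)$.
\end{proposition}

\begin{proof}
Remove the terminal vertices. With a discount factor $\lambda<1$, the
statement is given by Shapley's theorem~\cite{Sha}. Some pair of pure
memoryless strategies is optimal along a sequence of factors increasing
to~$1$. Under each profile, the discounted cost increases to the total
cost. Hence the optimality inequalities and the equations pass to the
limit. \qed
\end{proof}

A strategy $\sigma_i$ is \emph{prudent} from $v$ if
$\sup_{\sigma_{-i}}\Cost_i(\sigma_i,\sigma_{-i})<+\infty$. In a two-player
game, a strategy is \emph{ruinous} from $v$ if the opponent's expected
cost is $+\infty$ whatever he plays. At $t\in T$, player~$i$ has a prudent
strategy if $g_i(t)$ is finite, and his opponent has a ruinous one
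otherwise.

\begin{proposition}\label{prop:dich}
In a concurrent two-player game, from each vertex, either player~$i$ has a
prudent strategy or his opponent has a ruinous strategy.
\end{proposition}

\begin{proof}
Remove the terminal vertices. Let $w^k$ be the value of the finite
zero-sum game in which player~$i$ minimizes his cost over the first $k$
steps.

Suppose that $w^k\le K$ for all $k$, and take a pointwise limit of a
subsequence of his optimal strategies. Against any opponent, this limit
costs at most $K$ over each finite horizon. So it is prudent.

Otherwise, for each $l\ge1$, the opponent has a strategy that forces an
expected cost of at least $2^l$. Their mixture with weights $2^{-l}$ is
ruinous. \qed
\end{proof}

\section{Subgame Perfect Equilibria in Turn-based Games}\label{sec:spe}

This section answers Problem~\ref{pb:1}.

\begin{theorem}\label{thm:spe}
Every turn-based stochastic game with non-negative costs has a pure
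finite-memory subgame perfect equilibrium, from every initial vertex.
\end{theorem}

The proof is an induction on the number of actions. We start from an
equilibrium of a game with fewer actions, and we build finite-memory
punishments that may end in this equilibrium
(Proposition~\ref{prop:sat}). These punishments strictly deter the missing
actions in the equilibrium of another game with fewer actions
(Proposition~\ref{prop:next}). Repeating this step eventually produces a
cycle of equilibria, each protected by the previous one. Gluing them
together gives the result.

Throughout the section, $\G$ is turn-based and has no terminal vertex. We
write $A(v)$ for the set of actions of the owner of $v$. We take these
sets disjoint and omit $v$ in $c_i(v,a)$ and $\delta(v,a)$. For
$x\colon V\to[0,+\infty]$, let
\[
Q_i(x,a)=c_i(a)+\sum_{u\in V}\delta(a)(u)\,x(u).
\]
This expression is monotone in $x$ and commutes with suprema of chains. A
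\emph{cost table} is a family $U=(U_i)_{i\in\Pi}$ of functions
$V\to[0,+\infty]$, and we abbreviate $Q_i(U_i,a)$ to $Q_i(U,a)$. An action
$a\in A(v)$, with $v\in V_i$, is \emph{$U$-greedy} if it minimizes
$Q_i(U,\cdot)$ on $A(v)$.

\subsection{Schemes}

\begin{definition}
A \emph{scheme} is a finite set of nodes, each node $m$ lying \emph{over}
a vertex $\ver(m)$. A node is either a \emph{leaf} or an \emph{inner
node}. An inner node $m$ has a prescribed action
$\act(m)\in A(\ver(m))$ and, for all $a\in A(\ver(m))$ and $u\in V$, a
next node $\nxt(m,a,u)$ over $u$.
\end{definition}

A scheme and a cost table $b$ define a game on the nodes. At an inner node
the play proceeds as in $\G$, and the node is updated by $\nxt$. A leaf
over $v$ is terminal, with costs $b_i(v)$. A player \emph{obeys} if he
plays the prescribed actions. Let $J_i(m)$ be the expected cost of
player~$i$ from $m$ when everybody obeys. Let $\Best_i(m)$ be the infimum
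of his expected costs from $m$ when the others obey. The scheme is
\emph{$b$-stable} if $\Best_i=J_i$ for all $i$.

A \emph{solution} of $\G$ is a stable scheme without leaves (so that $b$
plays no role) that has a node over each vertex. A solution yields a pure
finite-memory subgame perfect equilibrium from each vertex: the memory is
the current node, and the players obey. Our goal is thus to find a
solution.

\begin{lemma}\label{lem:basic}
Fix a scheme, a table $b$, a player~$i$ and a set $R$ of inner nodes.
\begin{enumerate}
\item[$(a)$] Let $x\colon V\to[0,+\infty]$. If
  $Q_i(x,\act(m))\le x(\ver(m))$ for $m\in R$, and
  $J_i(m)\le x(\ver(m))$ for $m\notin R$, then $J_i(m)\le x(\ver(m))$ for
  all $m$.
\item[$(b)$] Suppose that $\Best_i=J_i$ outside $R$, and that
  \[
  c_i(a)+\sum_u\delta(a)(u)\,\Best_i(\nxt(m,a,u))\ge J_i(m)
  \]
  for all $m\in R$ over $V_i$ and all $a\ne\act(m)$. Then $\Best_i=J_i$
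  everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Follow the obedient play for $k$ steps, except that when it leaves
$R$ we charge $J_i$ at once and stop. By induction on $k$, the expected
charge from $m$ is at most $x(\ver(m))$. It increases to $J_i(m)$.

$(b)$ Fix a pure strategy of player~$i$. Consider the first time at which
the play is outside $R$ or player~$i$ disobeys. If the node at that time
is $m$, his conditional remaining cost is at least $J_i(m)$. So obeying
from that time on does not increase his expected cost, and the resulting
strategy always obeys. \qed
\end{proof}

\subsection{Finite-memory Punishments}

\begin{definition}
A cost table $U$ is \emph{$b$-enforceable} if there is a $b$-stable scheme
such that
\begin{enumerate}
\item[(E1)] $J_j(m)\le U_j(\ver(m))$ for all nodes $m$ and players $j$;
\item[(E2)] for all $j\in\Pi$ and $v\in V$, some node $p(j,v)$ over $v$
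  satisfies $J_j(p(j,v))=U_j(v)$.
\end{enumerate}
The table $U$ is \emph{saturated} if $Q_j(U,a)\le U_j(v)$ for all players
$j$, vertices $v$ and $U$-greedy actions $a\in A(v)$.
\end{definition}

The node $p(j,v)$ is the punishment of player~$j$ from $v$. It is
credible, provided that the costs $b$ at the leaves come from an
equilibrium.

\begin{proposition}\label{prop:sat}
For every cost table $b$, there is a saturated $b$-enforceable table.
\end{proposition}

\begin{proof}
Define a transfinite sequence of tables by $U^0=b$, by
\[
U^{\alpha+1}_j(v)=\max\Bigl(U^\alpha_j(v),\
 \max\bigl\{Q_j(U^\alpha,a)\mid a\in A(v)\text{ is $U^\alpha$-greedy}\bigr\}\Bigr),
\]
and by taking suprema at limit ordinals. The sequence is non-decreasing,
so $U^{\alpha+1}=U^\alpha$ for some $\alpha$. This table is saturated. We
show by induction that every $U^\alpha$ is $b$-enforceable. For
$\alpha=0$, take one leaf over each vertex. In the other two cases we add
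finitely many nodes to an earlier scheme. The old nodes are not modified,
so they keep their values of $J$ and $\Best$.

\smallskip\noindent\emph{Successor step.}
Let $U=U^\alpha$ and $U'=U^{\alpha+1}$, and take a scheme for $U$ with
punishments $p$. If $U'_j(v)=U_j(v)$, let $p'(j,v)=p(j,v)$. Otherwise
choose a $U$-greedy action $a\in A(v)$ with $Q_j(U,a)=U'_j(v)$, and let
$i$ be the owner of $v$. Add a node $m=p'(j,v)$ over $v$ with
\[
\act(m)=a,\qquad \nxt(m,a,u)=p(j,u),\qquad
\nxt(m,a',u)=p(i,u)\ \text{ for }a'\ne a.
\]
Then $J_k(m)\le Q_k(U,a)\le U'_k(v)$ for all players $k$, with equalities
for $k=j$. This gives (E1) and (E2). If the owner plays $a'\ne a$, he pays
at least $Q_i(U,a')\ge Q_i(U,a)\ge J_i(m)$. The scheme is $b$-stable by
Lemma~\ref{lem:basic}$(b)$.

\smallskip\noindent\emph{Limit step.}
Let $\alpha$ be a limit ordinal and $U=U^\alpha$. Let $C(v)$ be the set of
actions of $A(v)$ that are $U^\gamma$-greedy for cofinally many
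$\gamma<\alpha$. As there are finitely many actions, there is
$\beta<\alpha$ such that, for $\beta\le\gamma<\alpha$, every
$U^\gamma$-greedy action at every vertex $v$ belongs to $C(v)$. In
particular $C(v)\ne\emptyset$. For $a\in C(v)$, taking suprema along the
corresponding cofinal set shows that
\begin{equation}\label{eq:limit}
a\text{ is $U$-greedy,}\qquad\text{and}\qquad
Q_k(U,a)\le U_k(v)\ \text{ for all }k\in\Pi.
\end{equation}

We replace all the steps between $\beta$ and $\alpha$ by one zero-sum game
$\mathcal H_j$ per player~$j$, played with the costs $c_j$. At each vertex
$v$, Max first decides whether to stop, with terminal cost $U^\beta_j(v)$.
If he does not stop, then Min chooses an action of $A(v)$ when $v\in V_j$,
and Max chooses an action of $C(v)$ when $v\notin V_j$. By
Proposition~\ref{prop:zs}, the value $x_j$ of $\mathcal H_j$ satisfies
\[
x_j(v)=\begin{cases}
\max\bigl(U^\beta_j(v),\ \min_{a\in A(v)}Q_j(x_j,a)\bigr)&\text{if }v\in V_j,\\
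\max\bigl(U^\beta_j(v),\ \max_{a\in C(v)}Q_j(x_j,a)\bigr)&\text{otherwise.}
\end{cases}
\]
We have $U^\gamma_j\le x_j$ for $\beta\le\gamma\le\alpha$, by induction on
$\gamma$. Indeed, at a vertex of $V_j$ a $U^\gamma$-greedy action
minimizes $Q_j(U^\gamma,\cdot)$, and at any other vertex $v$ it belongs to
$C(v)$. Hence $U_j\le x_j$.

Take a scheme for $U^\beta$ with punishments $p$, and a pure memoryless
optimal strategy of Max in each $\mathcal H_j$. If this strategy stops at
$v$, let $p'(j,v)=p(j,v)$. Otherwise let $p'(j,v)$ be a new node $m$ over
$v$. Its prescribed action is the choice of Max if $v\notin V_j$, and an
arbitrary action of $C(v)$ if $v\in V_j$. With $i$ the owner of $v$, let
\[
\nxt(m,\act(m),u)=p'(j,u),\qquad
\nxt(m,a,u)=p'(i,u)\ \text{ for }a\ne\act(m).
\]
Every new node over $v$ prescribes an action of $C(v)$. So (E1) follows
from~\eqref{eq:limit} and Lemma~\ref{lem:basic}$(a)$.

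Suppose that the play starts at $p'(j,v)$ and that all players but $j$
obey. Whatever player~$j$ does, the play stays among the nodes
$p'(j,\cdot)$ and follows the optimal strategy of Max, until this strategy
stops at some vertex $u$. From then on, player~$j$ pays at least
$\Best_j(p(j,u))=U^\beta_j(u)$ in expectation. Therefore
\begin{equation}\label{eq:punish}
\Best_j(p'(j,v))\ge x_j(v)\ge U_j(v).
\end{equation}
Together with (E1), this gives (E2).

Finally, suppose that the owner $i$ of a new node $m$ plays
$a\ne\act(m)$. By~\eqref{eq:punish}, \eqref{eq:limit} and (E1), he pays at
least $Q_i(U,a)\ge Q_i(U,\act(m))\ge J_i(m)$. The scheme is $b$-stable by
Lemma~\ref{lem:basic}$(b)$. \qed
\end{proof}

\subsection{Existence of a Subgame Perfect Equilibrium}

A \emph{restriction} $B$ is a family of non-empty sets
$B(v)\subseteq A(v)$, at least one inclusion being strict. It defines a
game $\G_B$ with fewer actions. In the next proposition the strictness of
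the inequality is essential. It is what rules out deviations that go
around the cycle of equilibria forever.

\begin{proposition}\label{prop:next}
Suppose that a solution $M_B$ of $\G_B$ is given for every restriction
$B$, and let $U$ be a saturated table. Then either $\G$ has a solution, or
there is a restriction $B$ such that
\begin{equation}\label{eq:strict}
J_i(m)<Q_i(U,a)
\end{equation}
for all $i\in\Pi$, $v\in V_i$, $a\in A(v)\setminus B(v)$ and all nodes $m$
of $M_B$ over $v$.
\end{proposition}

\begin{proof}
Consider any scheme without leaves that prescribes only $U$-greedy
actions. By saturation and Lemma~\ref{lem:basic}$(a)$, it satisfies
$J_i(m)\le U_i(\ver(m))$ for all $i$ and $m$. Applying this to the next
nodes of $m$, we get
\begin{equation}\label{eq:greedy}
J_i(m)\le Q_i(U,\act(m)).
\end{equation}
If some action is not $U$-greedy, let $B$ consist of all the $U$-greedy
actions. Then~\eqref{eq:strict} follows from~\eqref{eq:greedy}.

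Assume now that all actions are $U$-greedy. For $v\in V_i$, let $q(v)$ be
the common value of $Q_i(U,a)$ for $a\in A(v)$. Let $w_i$ be the value of
the zero-sum game $\G_i$ with costs $c_i$, in which player~$i$ is Min and
the other players together form Max. There are two cases.

\begin{enumerate}
\item[$(i)$] For some $i$, a vertex $v\in V_i$ with $|A(v)|\ge2$ satisfies
  $w_i(v)<q(v)$.

  Fix a pure memoryless optimal strategy of Min in $\G_i$. Let $B$ keep
  only the action of this strategy at $v$, and all actions elsewhere. The
  strategy remains available in $\G_B$. Since $M_B$ is stable, each of its
  nodes $m$ over $v$ satisfies $J_i(m)\le w_i(v)<q(v)$. This
  is~\eqref{eq:strict}.

\item[$(ii)$] For all $i$, each $v\in V_i$ with $|A(v)|\ge2$ satisfies
  $w_i(v)\ge q(v)$.

  We build a solution of $\G$ with nodes $(j,v)\in\Pi\times V$. If
  $v\notin V_j$, the node $(j,v)$ prescribes the action of a fixed pure
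  memoryless optimal strategy of Max in $\G_j$. If $v\in V_j$, it
  prescribes any action. The next node over $u$ is $(j,u)$ after the
  prescribed action, and $(i,u)$ after any other action, where $i$ owns
  $v$. By construction, $\Best_j((j,v))\ge w_j(v)$.

  If player~$i$ disobeys at a node $m$ over $v$ by playing $a$, then
  $|A(v)|\ge2$, and he pays at least
  \[
  Q_i(w_i,a)\ge w_i(v)\ge q(v)\ge J_i(m),
  \]
  where the last inequality is~\eqref{eq:greedy}. The scheme is stable by
  Lemma~\ref{lem:basic}$(b)$. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:spe}]
We show that $\G$ has a solution by induction on $\sum_v|A(v)|$. This is
clear if each vertex has a single action. Otherwise, for every restriction
$B$, fix a solution $M_B$ of $\G_B$ and a node $e_B(v)$ of $M_B$ over each
vertex $v$. Let $b^B$ be the table $b^B_i(v)=J_i(e_B(v))$.
Proposition~\ref{prop:sat} gives a saturated $b^B$-enforceable table
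$U^B$, with a scheme $N_B$ and punishments $p_B$.

Apply Proposition~\ref{prop:next} to each $U^B$. If it ever gives a
solution of $\G$, we are done. Otherwise it associates with each $B$ a
restriction $B'$ such that $M_{B'}$ and $U^B$ satisfy~\eqref{eq:strict}.
There are finitely many restrictions, so the map $B\mapsto B'$ has a
cycle.

\smallskip\noindent\emph{Construction.}
Take the disjoint union of the schemes $M_B$ and $N_B$, for $B$ on this
cycle, and connect them as follows.
\begin{itemize}
\item[\textbullet] Each leaf of $N_B$ over $v$ is replaced by $e_B(v)$.
\item[\textbullet] For each node $m$ of $M_{B'}$ over $v\in V_i$ and each
  $a\in A(v)\setminus B'(v)$, let $\nxt(m,a,u)=p_B(i,u)$. Playing such an
  action at such a node is called a \emph{jump}.
\end{itemize}
We obtain a scheme for $\G$ without leaves. Obedient plays contain no
jump, so by the definition of $b^B$ all the values $J_i(m)$ are unchanged.

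\smallskip\noindent\emph{Stability.}
Fix a player~$i$, and let the others obey. We make three observations.

First, a strategy that never jumps costs at least $J_i(m)$ from any node
$m$. For $m$ in $M_B$, this is the stability of $M_B$. For $m$ in $N_B$,
the remaining cost on arriving at $e_B(v)$ is then at least $b^B_i(v)$,
and the claim follows from the $b^B$-stability of $N_B$.

Secondly, \eqref{eq:strict} implies that $J_i(m)$ is finite at every node
where player~$i$ can jump. Let $K$ bound these finitely many values.

Thirdly, a jump $a$ at a node $m$ of $M_{B'}$, followed by no other jump,
costs at least $Q_i(U^B,a)$ by the first observation and (E2).
By~\eqref{eq:strict}, this is at least $J_i(m)+\eta$, for some $\eta>0$
that does not depend on the jump.

Now let $\tau$ be a pure strategy with finite cost $\Cost_i(\tau)$ from a
node $m_0$. Let $\pi_k$ be the probability that $\tau$ makes at least $k$
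jumps. Let $\tau^k$ follow $\tau$ until it is about to make jump number
$k+1$, and obey from then on. The three observations give, in order,
\begin{align*}
\Cost_i(\tau^0)&\ge J_i(m_0),\\
\Cost_i(\tau^k)&\le\Cost_i(\tau)+K\pi_{k+1},\\
\Cost_i(\tau^{k+1})&\ge\Cost_i(\tau^k)+\eta\,\pi_{k+1}.
\end{align*}
Hence, for all $k$,
\[
J_i(m_0)+\eta\,(\pi_1+\dots+\pi_k)\le\Cost_i(\tau)+K\pi_{k+1}.
\]
The right-hand side is bounded, so $\sum_k\pi_k$ converges and
$\pi_k\to0$. Letting $k\to\infty$ gives $J_i(m_0)\le\Cost_i(\tau)$. The
scheme is thus a solution of $\G$. \qed
\end{proof}

\begin{remark}
For rational data, an equilibrium can be computed. It suffices to
enumerate the schemes without leaves and to test the stability of each by
solving one finite Markov decision process per player. The proof gives no
explicit bound on the size of a solution.
\end{remark}

\section{Nash Equilibria in Concurrent Games}\label{sec:conc}

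We now answer Problem~\ref{pb:2}.

\subsection{Existence with Two Players}

\begin{theorem}\label{thm:two}
Every two-player concurrent stochastic game with non-negative costs has an
$\eps$-Nash equilibrium, for every $\eps>0$ and from every initial vertex.
\end{theorem}

By Example~\ref{ex:cap}, the statement is false for $\eps=0$. The theorem
will follow by induction once a single non-terminal vertex is solved.

\begin{proposition}\label{prop:easy}
Let $\G$ be a two-player game with $V\ne T$, and let $\eps>0$. Then $\G$
has an $\eps$-Nash equilibrium from some non-terminal vertex.
\end{proposition}

The proof has two ingredients. Lemma~\ref{lem:protected} solves the games
in which nobody can be forced to pay an infinite cost.
Lemma~\ref{lem:zone} finds a part of the game that no player dares to
leave as long as his opponent is fully mixed. In this part, either one
player can ruin the other at a finite cost to himself, or
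Lemma~\ref{lem:protected} applies after a truncation.

A player is \emph{protected} in a game if he has a prudent strategy from
every vertex, terminal vertices included. He then also has a \emph{fully
mixed} prudent strategy from every vertex: with probability $2^{-k}$,
$k\ge1$, he plays uniformly for $k$ steps and then switches to a prudent
strategy. We write $c_{\min}$ for the least positive number among the
costs $c_i(v,a)$, or $1$ if there is none. The next lemma holds for any
number of players.

\begin{lemma}\label{lem:protected}
If all players are protected in $\G$, then $\G$ has a fully mixed
$\eps$-Nash equilibrium, for every $\eps>0$ and from every vertex.
\end{lemma}

\begin{proof}
A step is \emph{costly} if some player pays a positive cost in it. Let
$\G^L$ be the game stopped, with no further cost, just after the $L$-th
costly step. We first show that $\G^L$ has a Nash equilibrium from every
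vertex, by induction on $L$. For $L=0$ nothing is ever paid.

For $L\ge1$, play equilibria of $\G^{L-1}$ after the first costly step. It
remains to solve a game that ends at its first costly step or at a
terminal vertex, in which all costs are finite and are paid at the end.
Let $X$ be the largest set of non-terminal vertices each of which has a
cost-free action profile with all its successors in $X$. From $X$, playing
these profiles forever is an equilibrium with cost $0$. So we may make the
vertices of $X$ terminal, with cost $0$.

By maximality of $X$, the remaining non-terminal vertices can be ordered
so that every cost-free profile has a successor that is terminal or comes
earlier. Under all strategy profiles, the game thus ends within $|V|$
steps with a probability bounded away from $0$. Its expected costs are
therefore uniform limits of finite-horizon costs. Any pointwise limit
point of Nash equilibria of the finite-horizon games is then a Nash
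equilibrium. This completes the induction.

Fix prudent strategies from all vertices, and let $K$ bound the costs they
guarantee. Let $\sigma$ follow an equilibrium of $\G^L$, and the prudent
strategies after the $L$-th costly step. In this equilibrium of $\G^L$
every player pays at most $K$. So $L$ costly steps occur with probability
at most $|\Pi|K/(Lc_{\min})$. The cost of $\sigma$ in $\G$ thus exceeds
its cost in $\G^L$ by at most $|\Pi|K^2/(Lc_{\min})$. A deviation costs at
least as much in $\G$ as in $\G^L$. Hence $\sigma$ is an $\eps/2$-Nash
equilibrium of $\G$ for large $L$. Moreover, each $\sigma_i$ is prudent.

Let $\sigma^\eta_i$ be the mixture of $\sigma_i$, with weight $1-\eta$,
and of a fully mixed prudent strategy, with weight $\eta$. Let $K'$ bound
the costs guaranteed by all these components. Then, for every
strategy~$\tau$,
\[
\Cost_i(\sigma^\eta)\le\Cost_i(\sigma)+|\Pi|\,\eta K',\qquad
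\Cost_i(\tau,\sigma^\eta_{-i})\ge(1-\eta)^{|\Pi|-1}
\bigl(\Cost_i(\sigma)-\eps/2\bigr).
\]
So $\sigma^\eta$ is a fully mixed $\eps$-Nash equilibrium for small
$\eta>0$. \qed
\end{proof}

From now on there are two players. A vertex is \emph{lost} for player~$i$
if his opponent has a ruinous strategy from it in $\G$.

\begin{definition}
A \emph{zone} $Z=(D,B_1,B_2)$ consists of a non-empty set
$D\subseteq V\setminus T$ and of non-empty sets $B_i(v)\subseteq A_i(v)$,
for $v\in D$, such that all the successors of the profiles of
$B_1(v)\times B_2(v)$ belong to $D\cup T$. The game $\G_Z$ is played with
these actions, on $D$ and these terminal successors.

The zone is \emph{guarded} if, for all $v\in D$, $i\in\{1,2\}$ and
$a_i\in A_i(v)\setminus B_i(v)$, there is $a_{-i}\in B_{-i}(v)$ such that
$(a_i,a_{-i})$ has a successor that is lost for player~$i$.
\end{definition}

\begin{lemma}\label{lem:zone}
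Suppose that some non-terminal vertex is not lost for player~2. Then there
is a guarded zone $Z$ such that player~2 is protected in $\G_Z$ and one of
the following holds.
\begin{enumerate}
\item[$(i)$] From some vertex of $D$, player~2 has a strategy in $\G_Z$
  that is both prudent and ruinous.
\item[$(ii)$] There is no such strategy, and all terminal costs of $\G_Z$
  are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_1$ be a family of non-empty sets $B_1(v)\subseteq A_1(v)$, for
$v\notin T$. Consider the game in which player~1 is restricted to $B_1$
and player~2 is not restricted. Let $W$ be the set of vertices from which
player~2 has a prudent strategy in this game, and let $D=W\setminus T$. By
hypothesis and Proposition~\ref{prop:dich}, $D\ne\emptyset$. For $v\in D$,
let
\[
B_2(v)=\{a_2\in A_2(v)\mid\text{for all }a_1\in B_1(v),\text{ all
successors of }(a_1,a_2)\text{ are in }W\}.
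\]
By Proposition~\ref{prop:dich}, from each vertex outside $W$, player~1 has
a ruinous strategy that uses only actions of $B_1$. So these vertices are
lost for player~2, and the condition of being guarded holds for $i=2$.

A prudent strategy from a vertex of $D$ almost surely uses only actions of
$B_2$. Otherwise player~1 would make its cost infinite by playing
uniformly on $B_1$ until the play leaves $W$, and ruinously afterwards.
Hence the sets $B_2(v)$ are non-empty, $Z=(D,B_1,B_2)$ is a zone, and
player~2 is protected in $\G_Z$.

Call $B_1$ \emph{justified} if, whenever $a_1\in A_1(v)\setminus B_1(v)$,
we have $v\in D$ and there is $a_2\in B_2(v)$ such that $(a_1,a_2)$ has a
terminal successor $t$ with $g_1(t)=+\infty$. The family $A_1$ is
justified. Choose a justified family $B_1$ that is minimal for inclusion.
Its zone $Z$ is guarded.

The terminal costs of player~2 in $\G_Z$ are finite. It remains to show
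that $(i)$ holds if some profile $(a_1,a_2)\in B_1(v)\times B_2(v)$, with
$v\in D$, has a terminal successor $t$ with $g_1(t)=+\infty$. Removing an
action from $B_1$ can only enlarge $W$ and the sets $B_2(u)$. So if
$|B_1(v)|\ge2$, removing $a_1$ from $B_1(v)$ would give a smaller
justified family. Thus $B_1(v)=\{a_1\}$. From $v$, playing $a_2$ and then
a prudent strategy is both prudent and ruinous. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:easy}]
If a non-terminal vertex is lost for both players, two ruinous strategies
form a Nash equilibrium from it. Otherwise, up to exchanging the players,
Lemma~\ref{lem:zone} gives a zone $Z$.

We extend strategies of $\G_Z$ to $\G$ as follows. The first time the
opponent plays an action outside the zone, the player switches to a
ruinous strategy if the vertex reached is lost for the opponent, and plays
arbitrarily otherwise. Since $Z$ is guarded, the following holds.
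\begin{quote}
$(\ast)$ Suppose that, with positive probability, player~$i$ plays his
first action outside the zone at a history where his opponent gives
positive probability to all actions of the zone. Then the expected cost of
player~$i$ is $+\infty$.
\end{quote}
We treat the two cases of Lemma~\ref{lem:zone} in turn.

\smallskip\noindent\emph{Case $(i)$.}
Let $\rho$ be prudent and ruinous from $v\in D$. Let $\sigma_1$ play
uniformly on $B_1$. In $\G_Z$, let $\sigma_2$ be the mixture of three
strategies: an $\eps/2$-best reply to $\sigma_1$, with weight $1-2\eta$;
the strategy $\rho$, with weight $\eta$; and a fully mixed prudent
strategy, with weight $\eta$. All three have a finite cost for player~2
against $\sigma_1$. So, for small $\eta>0$, $\sigma_2$ is an $\eps$-best
reply to $\sigma_1$ in $\G_Z$. Because of $\rho$, every strategy of
player~1 in $\G_Z$ costs him $+\infty$ against $\sigma_2$.

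Both strategies are fully mixed in $\G_Z$. By $(\ast)$, a deviation that
leaves the zone with positive probability costs $+\infty$. Hence
$(\sigma_1,\sigma_2)$ is an $\eps$-Nash equilibrium of $\G$ from $v$.

\smallskip\noindent\emph{Case $(ii)$.}
For each vertex $u$ of $\G_Z$, fix a prudent strategy $\rho^u_2$ of
player~2 in $\G_Z$. It is not ruinous, so player~1 has a reply $\rho^u_1$
in $\G_Z$ with finite cost. Let $K$ bound these costs of player~1, and the
costs guaranteed to player~2 by the strategies $\rho^u_2$.

Let $\G'$ be the game $\G_Z$ stopped, with no further cost, just after the
$L$-th step in which \emph{player~2} pays a positive cost. Counting these
steps in the vertex makes $\G'$ a finite game. Player~2 is protected in
$\G'$, since his cost is bounded.

Player~1 is protected in $\G'$ too. Otherwise, by
Proposition~\ref{prop:dich}, player~2 would have a ruinous strategy from
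some vertex of $\G'$, which is non-terminal as terminal costs are finite.
Continuing it with $\rho^u_2$ when the game is stopped at $u$ would give a
prudent and ruinous strategy in $\G_Z$, contrary to $(ii)$.

Fix $v\in D$. Lemma~\ref{lem:protected} gives a fully mixed $\eps/2$-Nash
equilibrium $\sigma'$ of $\G'$ from $v$, with the counter at $0$. Player~2
can deviate to $\rho^v_2$, so he pays at most $K+\eps$ under $\sigma'$.
The game is therefore stopped with probability at most
$(K+\eps)/(Lc_{\min})$.

Let $\sigma$ follow $\sigma'$, and switch to $(\rho^u_1,\rho^u_2)$ if the
game is stopped at $u$. For each player, the cost of $\sigma$ exceeds the
cost of $\sigma'$ by at most $K(K+\eps)/(Lc_{\min})$. Since $K$ does not
depend on $L$, we can choose $L$ so that this is at most $\eps/2$.

Consider a deviation from $\sigma$ in $\G$. If, with positive probability,
it plays an action outside the zone before the game is stopped, then it
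costs $+\infty$ by $(\ast)$. Otherwise it induces a deviation from
$\sigma'$ in $\G'$ whose cost is not larger. In both cases the gain is at
most $\eps$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:two}]
We use induction on $|V\setminus T|$, the case $V=T$ being trivial. By
Proposition~\ref{prop:easy}, there is an $\eps/2$-Nash equilibrium
$\sigma$ from some $v\notin T$. Make $v$ terminal, with the possibly
infinite costs $g_i(v)=\Cost_i(\sigma)$. By induction, the new game has an
$\eps/2$-Nash equilibrium $\sigma'$ from any given vertex.

In $\G$, play $\sigma'$ until $v$ is reached, and $\sigma$ afterwards.
This profile has the same costs as $\sigma'$. Under any deviation of
player~$i$, his expected cost after the first visit to $v$, increased by
$\eps/2$, is at least $g_i(v)$. So the cost of the deviation in $\G$,
increased by $\eps/2$, is at least its cost in the new game. The profile
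is thus an $\eps$-Nash equilibrium. \qed
\end{proof}

\subsection{Non-existence with Three Players}

Lemma~\ref{lem:zone} rests on a monotonicity: when one player has fewer
actions, the other has more safe actions. Around a cycle of three players,
the same effect prevents any equilibrium.

\begin{theorem}\label{thm:three}
For every $\eps>0$ and $n\ge3$, there is a deterministic concurrent
quantitative reachability game, with $n$ players and unit costs, that has
no $\eps$-Nash equilibrium.
\end{theorem}

\begin{proof}
Additional players can be given a single action, so let
$\Pi=\mathbb Z/3\mathbb Z$. By the remark after Example~\ref{ex:cap}, it
suffices to give a one-round game. Fix an integer $K>1+\eps$. Each player
chooses \emph{short} or \emph{long}. Long costs him $K$. Short costs
player~$i$ the amount $1$ if player~$i+1$ chooses long, and $+\infty$
otherwise.

Consider an $\eps$-Nash equilibrium, and let $p_i$ be the probability that
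player~$i$ chooses short. Each player can secure $K$, so all costs are
finite and $p_ip_{i+1}=0$ for all $i$. Hence at most one $p_i$ is
positive, and $p_i=p_{i+1}=0$ for some $i$. Player~$i$ pays $K$ and could
pay $1$, a contradiction. \qed
\end{proof}

\section{Extensions of the Model}\label{sec:ext}

In~\cite{BBD}, a player with a safety objective wants to avoid a bad set,
or else to visit it as late as possible. Under uncertainty, he may
minimize the expectation of $d^{\,l}$, where $l$ is the time of the first
visit and $0<d<1$. He may instead maximize the expectation of $l$. The two
criteria rank single plays in the same way, but Theorem~\ref{thm:spe}
extends to the first one only.

\subsection{Safety Objectives with Discounted Delay}

Give each player~$i$ a factor $d_i\in(0,1]$, and multiply the cost he pays
at step $k$ by $d_i^{\,k}$. A safety player with the first criterion has
$d_i<1$, and pays $1$ on first entering his bad set. A reachability player
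has $d_i=1$.

\begin{theorem}\label{thm:disc}
Every turn-based stochastic game with non-negative costs, no terminal
vertex, and individual factors $d_i\in(0,1]$ has a pure finite-memory
subgame perfect equilibrium.
\end{theorem}

\begin{proof}
Let $Q_i(x,a)=c_i(a)+d_i\sum_u\delta(a)(u)x(u)$, and discount the costs
paid at leaves like all other costs. Only two points of
Section~\ref{sec:spe} need attention.

The first is the use of Proposition~\ref{prop:zs} for a player with
$d_i<1$. His entries in the tables $b^B$ are at most
$\max_ac_i(a)/(1-d_i)$, and the sequence $U^\alpha$ preserves this bound.
So $\mathcal H_i$ and $\G_i$ are discounted games with finite costs, and
Shapley's theorem gives the required statement directly.

The second is the final estimate in the proof of Theorem~\ref{thm:spe}.
Define $\pi_k$ as the expectation of $d_i^{\,\theta_k}$, where $\theta_k$
is the time of the $k$-th jump, counting $0$ if there is no such jump. The
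three displayed inequalities then hold as written, and so does the
conclusion. \qed
\end{proof}

\subsection{Safety Objectives with Expected Delay}

\begin{example}\label{ex:delay}
Player~1 owns $u$, player~2 owns $v$, and the vertices $z,t_1,t_2$ are
absorbing. Player~1 minimizes the expected time to reach $\{z,t_1\}$, and
player~2 maximizes the expected time to reach $\{z,t_2\}$. At his own
vertex, player~$i$ may \emph{exit}, which leads to $t_i$ along a path of
three edges. He may also \emph{pass}, which leads to $z$ or to the other
player's vertex, with probability $1/2$ each. We show that there is no
pure subgame perfect equilibrium.

Fix a pure profile and a history ending in $u$ or $v$, and consider the
unique continuation that avoids $z$. If it consists of $k$ passes and an
exit of player~$i$, the expected time is $2+2^{-k}$ for player~$i$ and
$+\infty$ for his opponent. If it has no exit, both expected times
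are~$2$. In a subgame perfect equilibrium, it follows that
\begin{itemize}
\item[\textbullet] player~1 exits if and only if his pass would be
  followed by an exit of player~2;
\item[\textbullet] player~2 passes if and only if his pass would be
  followed by an exit of player~1.
\end{itemize}
By the second rule, every continuation from $v$ ends with an exit. By the
first rule, every continuation from $u$ then ends with an exit of
player~1. So player~2 always passes. But then player~1 always passes too,
a contradiction.
\end{example}

\section{Conclusion and Perspectives}

We have settled the existence of $\eps$-Nash equilibria in finite
stochastic games with non-negative total costs, with no termination
assumption. For concurrent games, existence is guaranteed exactly when
there are at most two players. For turn-based games it holds with any
number of players, and the equilibrium can be chosen exact, subgame
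perfect, pure and finite-memory.

Several questions remain open. We do not know whether the equilibria of
Theorem~\ref{thm:two} can be made subgame perfect, up to $\eps$. We also
have no upper bound on the memory in Theorem~\ref{thm:spe};
Example~\ref{ex:memory} shows that any bound must depend on the costs.
Finally, the game of Example~\ref{ex:delay} has a randomized subgame
perfect equilibrium, in which player~1 always exits and player~2 tosses a
fair coin. It would be interesting to know whether randomization always
restores existence for safety objectives with expected delay.

\begin{thebibliography}{99}

\bibitem{Abr} D.~Abreu. On the theory of infinitely repeated games with
discounting. \emph{Econometrica} 56, 1988.

\bibitem{BBD} T.~Brihaye, V.~Bruy\`ere, J.~De~Pril. On equilibria in
quantitative games with reachability/safety objectives. arXiv:1205.4889.

\bibitem{BBDG} T.~Brihaye, V.~Bruy\`ere, J.~De~Pril, H.~Gimbert. On
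(subgame perfect) secure equilibrium in quantitative reachability games.
\emph{Logical Methods in Computer Science} 9(1), 2013.

\bibitem{BBGRV} T.~Brihaye, V.~Bruy\`ere, A.~Goeminne, J.-F.~Raskin,
M.~van~den~Bogaard. The complexity of subgame perfect equilibria in
quantitative reachability games. arXiv:1905.00784.

\bibitem{BBMR} T.~Brihaye, V.~Bruy\`ere, N.~Meunier, J.-F.~Raskin. Weak
subgame perfect equilibria and their application to quantitative
reachability. arXiv:1504.01557.

\bibitem{DP} F.~Dufour, T.~Prieto-Rumeau. Nash equilibria for total
expected reward absorbing Markov games: the constrained and unconstrained
cases. arXiv:2305.04514.

\bibitem{FHMP} J.~Flesch, P.~J.-J.~Herings, J.~Maes, A.~Predtetchinski.
Individual upper semicontinuity and subgame perfect $\eps$-equilibria in
games with almost perfect information. \emph{Economic Theory} 73, 2022.

\bibitem{FS} J.~Flesch, E.~Solan. Equilibrium in two-player stochastic
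games with shift-invariant payoffs. arXiv:2203.14492.

\bibitem{FL} D.~Fudenberg, D.~Levine. Subgame-perfect equilibria of
finite- and infinite-horizon games. \emph{Journal of Economic Theory} 31,
1983.

\bibitem{HR} K.~A.~Hansen, M.~Raskin. A stay-in-a-set game without a
stationary equilibrium. arXiv:1903.11935.

\bibitem{Kuhn} H.~W.~Kuhn. Extensive games and the problem of information.
In \emph{Contributions to the Theory of Games II}. Princeton University
Press, 1953.

\bibitem{KNPS} M.~Kwiatkowska, G.~Norman, D.~Parker, G.~Santos. Automatic
verification of concurrent stochastic systems. arXiv:2008.04613.

\bibitem{LP} S.~Le~Roux, A.~Pauly. Equilibria in multi-player
multi-outcome infinite sequential games. arXiv:1401.3325.

\bibitem{PB} S.~D.~Patek, D.~P.~Bertsekas. Stochastic shortest path games.
\emph{SIAM Journal on Control and Optimization} 37, 1999.

\bibitem{PS} R.~A.~Purves, W.~D.~Sudderth. Perfect information games with
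upper semicontinuous payoffs. \emph{Mathematics of Operations Research}
36, 2011.

\bibitem{SS} P.~Secchi, W.~D.~Sudderth. Stay-in-a-set games.
\emph{International Journal of Game Theory} 30, 2002.

\bibitem{Sha} L.~S.~Shapley. Stochastic games. \emph{Proceedings of the
National Academy of Sciences} 39, 1953.

\bibitem{SV} E.~Solan, N.~Vieille. Deterministic multi-player Dynkin
games. \emph{Journal of Mathematical Economics} 39, 2003.

\bibitem{Str} R.~E.~Strauch. Negative dynamic programming. \emph{Annals of
Mathematical Statistics} 37, 1966.

\bibitem{TR} F.~Thuijsman, T.~E.~S.~Raghavan. Perfect information
stochastic games and related classes. \emph{International Journal of Game
Theory} 26, 1997.

\bibitem{TV} F.~Thuijsman, O.~J.~Vrieze. Easy initial states in stochastic
games. In \emph{Stochastic Games and Related Topics}. Kluwer, 1991.

\bibitem{Vie} N.~Vieille. Two-player stochastic games I and II.
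\emph{Israel Journal of Mathematics} 119, 2000.

\end{thebibliography}

\end{document}
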